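\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm,braket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{The multimodal RandLOE: It\^o dynamics and the lifetime of a large network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multimodal RandLOE is a model of a randomly driven network, defined by a power series that solves the logistic operator equation (LOE). Guo and Sowa, who introduced it, left the convergence of this series open and conjectured that its sum is not an It\^o process. We give a sharp bound for the radius of convergence, and a necessary and sufficient condition for convergence in infinite dimension. We then disprove the conjecture: throughout the lifetime of the series, its sum solves a closed stochastic differential equation.

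Our main result is the exact order of that lifetime for a network with $N$ nodes. For both the cyclic and the damped dynamics it is $(\log N/N)^2$. These dynamics lie on the border between a regime with lifetime of order one and a regime with exponentially small lifetime.
\end{abstract}
\maketitle

\section{Introduction}

A model of a complex network should remain meaningful when the number of nodes is large, see e.g. \cite{Boccaletti}. One family of models lets the weighted adjacency matrix evolve by an operator equation. The logistic operator equation (LOE) was proposed for this purpose by Sowa, \cite{Sowa}. Guo and Sowa, \cite{GS}, replaced the free parameters of its solutions by Wiener processes and called the result RandLOE. In the unimodal case the solution is a resolvent, and they proved that the RandLOE is an It\^o process. In the multimodal case they found a recurrence for a formal series in a variable $z$, to be evaluated along a path such as $z=e^{it}$ or $z=e^{-t}$. They left convergence open, and posed as an open problem the hypothesis that the multimodal RandLOE is not an It\^o process. We know of no later work on either question.

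Classical theory gives part of the answer. For a fixed number of nodes $N$ the LOE has a singular point of Poincar\'e type, so convergence for sufficiently small $z$ belongs to Poincar\'e--Dulac theory, \cite{Arnold}. Estimates for the domains of normalizing maps are studied in \cite{CMV}, \cite{FMS}. The RandLOE calls for finer information. Both paths start on the unit circle, and what matters is the distance of the radius of convergence from $1$, on the scale $1/N$, for a random system with $N^2$ variables.

In Section \ref{S_det} we find an exactly solvable majorant, which gives a sharp convergence theorem. In Section \ref{S_ito} we show that the multimodal RandLOE is an It\^o process, and a Markov one. Section \ref{S_life} contains the main result: the lifetime $\tau_N$ of the series satisfies, in probability,
\[
\tau_N\asymp
\begin{cases}
1, & |z(0)|<1 \ \text{ and } \inf_t|z(t)|>0,\\
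(\log N/N)^2, & |z(0)|=1,\\
|z(0)|^{-2N}, & |z(0)|>1.
\end{cases}
\]
In the middle case the lower bound uses cancellations between the rows and columns of the noise. The upper bound uses the polynomial dependence of the coefficients on a parameter to pass from one divergent series to most of them. That idea is due to Ilyashenko and P\'erez-Marco, see \cite{PM}; we need a quantitative form of it. Section \ref{S_sum} returns to the network interpretation.

\section{The multimodal LOE and its majorant}\label{S_det}

Let $\ket{e_m}$, $1\le m\le N$, be an orthonormal basis, and let $D=\sum_m m\ket{e_m}\bra{e_m}$. In this section $N=\infty$ is allowed. The multimodal LOE is $-zD^{-1}\,dF/dz=F-F^2$. Put $F=I+H$ and $z=e^s$, and let a prime denote $d/ds=z\,d/dz$. The equation becomes
\begin{equation}\label{LOE}
H'=D(H+H^2).
\end{equation}
Let $B$ be a matrix with rows $v_m$, and let $b_m=\ket{e_m}\bra{e_m}B$. By \cite[Theorem III.1]{GS}, the formal solutions with $H=0$ at $z=0$ are
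\begin{equation}\label{series}
H(z;B)=\sum_{n\ge1}F_n z^n,\qquad F_n=\sum_{i_1+\dots+i_p=n}c_{i_1\dots i_p}\,b_{i_1}\cdots b_{i_p}.
\end{equation}
Substitution in (\ref{LOE}) shows that the coefficients may be taken to be
\begin{equation}\label{rec}
c_i=1,\qquad c_{i_1\dots i_p}=\frac{i_1}{i_2+\dots+i_p}\sum_{k=1}^{p-1}c_{i_1\dots i_k}\,c_{i_{k+1}\dots i_p}.
\end{equation}
They are positive, and $c_{m\dots m}=1$. The $m$-th row of $H$, denoted $h_m$, has the form $z^m(v_m+O(z))$.

We write $\rho(B)$ for the radius of convergence of (\ref{series}) in the operator norm $\|\cdot\|$. It is unchanged when $B$ is conjugated by a diagonal matrix of signs. Also,
\begin{equation}\label{scaling}
H(z;\lambda^DB)=H(\lambda z;B),\qquad \rho(\lambda^DB)=\rho(B)/|\lambda|.
\end{equation}

Given a series $a(u)=\sum_{m\geq1} a_mu^m$ with $a_m\ge0$ and radius of convergence $u_*>0$, define
\[
\zeta(u)=u\exp\Big(-\int_0^u\frac{a(x)}{1+a(x)}\,\frac{dx}{x}\Big),\qquad R(a)=\sup_{0<u<u_*}\zeta(u).
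\]
Since $a/(1+a)\le a$, we have
\begin{equation}\label{Rbound}
\log R(a)\ge\log u-\sum_m a_mu^m/m\qquad(0<u<u_*).
\end{equation}

\begin{theorem}\label{T_conv}
\begin{itemize}
\item Let $N<\infty$ and $|B_{ij}|\le\alpha_i\beta_j$, with all $\alpha_i,\beta_j>0$. Then $\rho(B)\ge R(a)$, where $a_m=\alpha_m\beta_m$. Equality holds when $B_{ij}=\alpha_i\beta_j$.
\item Let $N=\infty$ and $v_m\in\ell^2$. Then $\rho(B)>0$ if and only if $\sup_m\|v_m\|^{1/m}<\infty$. In that case $\rho(B)\ge R(a)$, where $a_m=\|v_m\|$.
\end{itemize}
\end{theorem}

\begin{proof}
In the first case let $\|y\|_*=\max_j|y_j|/\beta_j$. In the second let $\|\cdot\|_*$ be the $\ell^2$ norm, $\beta_j=1$ and $\alpha_m=\|v_m\|$. The only nonzero row of $b_{i_1}\cdots b_{i_p}$ is row $i_1$, which equals $B_{i_1i_2}\cdots B_{i_{p-1}i_p}v_{i_p}$. Its norm is at most $\alpha_{i_1}a_{i_2}\cdots a_{i_p}$. Hence $h_m$ is majorized coefficientwise by $\alpha_mu_m$, where
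\[
u_m(z)=\sum_{p\ge1}\ \sum_{i_2,\dots,i_p}c_{m\,i_2\dots i_p}\,a_{i_2}\cdots a_{i_p}\,z^{m+i_2+\dots+i_p}=z^m+\cdots.
\]
By (\ref{rec}), $u_m'=mu_m(1+\sum_ja_ju_j)$. Therefore $u_m=u^m$, where $u=u_1$ solves $u'=u(1+a(u))$. This says that $u$ is the inverse series of $\zeta$.

The function $\zeta$ is analytic with positive derivative on $[0,u_*)$, so its inverse is analytic on $[0,R(a))$. The series $u$ has nonnegative coefficients. By Pringsheim's theorem, \cite{FS}, its radius of convergence is a singular point, and so is at least $R(a)$. For $0<r<R(a)$ we obtain
\[
\sum_m\beta_m\sum_{n\ge1}\|\bra{e_m}F_n\|_*\,r^n\le a(u(r))<\infty ,
\]
which proves both lower bounds.

If $N<\infty$ and $B_{ij}=\alpha_i\beta_j$, then $H_{ij}=\alpha_i\beta_ju^i$. Moreover,
\begin{equation}\label{branch}
\log R(a)-\log\zeta(u)=\int_u^\infty\frac{dx}{x(1+a(x))}\sim\frac{u^{-N}}{Na_N}\qquad(u\to\infty).
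\end{equation}
Thus $R(a)<\infty$ and $u(r)\to\infty$ as $r\uparrow R(a)$, which gives equality. Finally, the $m$-th row of $F_m$ is $v_m$. Hence $\|F_m\|\ge\|v_m\|$, and the growth condition is necessary when $N=\infty$.
\end{proof}

\begin{example}\label{E_tree}
Suppose that $N<\infty$ and $|B_{ij}|\le A$. Comparison with $a(u)=Au/(1-u)$ gives
\[
\rho(B)\ge A^{-A/(A-1)},
\]
with the value $1/e$ at $A=1$. The matrices with all entries equal to $A$ approach this bound as $N\to\infty$, so it is the best one independent of $N$. For $a(u)=u/(1-u)$ we have $\zeta(u)=ue^{-u}$, so $u$ is the tree function, \cite{FS}. Consequently the coefficients in (\ref{rec}) with $i_1+\dots+i_p=n$ add up to $n^n/n!$.
\end{example}

\begin{remark}
By (\ref{branch}), the extremal solutions have $H_{11}\asymp(R(a)-z)^{-1/N}$ as $z\uparrow R(a)$. For $N\ge2$ there is therefore no general solution formula that is meromorphic in $z$, as the resolvent is.
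\end{remark}

\section{The multimodal RandLOE is an It\^o process}\label{S_ito}

From now on $N<\infty$. Let $W(t)$ be an $N$-by-$N$ matrix of independent standard real Wiener processes, and let $z:[0,\infty)\to\mathbb C\setminus\{0\}$ be a $C^1$ path. The multimodal RandLOE and its lifetime are
\begin{equation}\label{RandLOE}
F(t)=I+H(z(t);W(t)),\qquad \tau_N=\inf\{t\ge0:\ \rho(W(t))\le|z(t)|\}.
\end{equation}
(The factor printed as $e^{-znt}$ in \cite[Eq. (17)]{GS} is read as $z(t)^n$, in agreement with the rest of that paper.)

We first need a substitute for the resolvent formula. Let $\Omega$ be the set of complex matrices $B$ for which the solution $s\mapsto H(e^s;B)$ of (\ref{LOE}), defined for very negative real $s$, extends to $(-\infty,0]$. Let $\Phi(B)$ be its value at $s=0$. Let $\varphi_s$ denote the local flow of (\ref{LOE}). The map $\Phi$ is a Poincar\'e linearization, extended along this flow.

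\begin{lemma}\label{L_lin}
The set $\Omega$ is open and contains $0$. The map $\Phi$ is biholomorphic onto an open set, and
\begin{equation}\label{inverse}
\Phi^{-1}(H)=\lim_{s\to+\infty}e^{sD}\varphi_{-s}(H),\qquad d\Phi(B)[DB]=D\big(\Phi(B)+\Phi(B)^2\big).
\end{equation}
Moreover, $\rho(B)>r$ if and only if $z^DB\in\Omega$ for all $|z|\le r$, and then $H(z;B)=\Phi(z^DB)$ for these $z$.
\end{lemma}

\begin{proof}
By (\ref{scaling}) and the majorant in Example \ref{E_tree}, the series $H(1;B)$ converges uniformly on the polydisc $|B_{ij}|<3^{-i}$. So $\Phi$ is holomorphic there. For any $B$, the matrix $e^{-sD}B$ lies in this polydisc when $s$ is large. Then $B\in\Omega$ exactly when $\varphi_s$ is defined at $\Phi(e^{-sD}B)$, and in that case $\Phi(B)=\varphi_s(\Phi(e^{-sD}B))$. Thus $\Omega$ is open and $\Phi$ is holomorphic.

The $m$-th row of $\varphi_{-s}(\Phi(B))$ is $e^{-ms}(v_m+O(e^{-s}))$. This proves the first formula in (\ref{inverse}), and hence injectivity. An injective holomorphic map between spaces of equal dimension is biholomorphic onto an open set. The second formula follows by differentiating $\Phi(e^{sD}B)=\varphi_s(\Phi(B))$ at $s=0$.

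If $\rho(B)>r$, then (\ref{scaling}) gives $z^DB\in\Omega$ for $|z|\le r$. Conversely, under that condition $z\mapsto\Phi(z^DB)$ is holomorphic near the closed disc $|z|\le r$ and has Taylor series (\ref{series}).
\end{proof}

Put $X(t)=z(t)^DW(t)$, and let $\tau_N^*$ be the exit time of $X$ from $\Omega$. We write $\partial_{ij}$ for the complex derivative with respect to the $(i,j)$ entry, and a dot for $d/dt$.

\begin{theorem}\label{T_ito}
The times $\tau_N$ and $\tau_N^*$ are stopping times with $0<\tau_N\le\tau_N^*$. The process $I+\Phi(X(t))$ extends the multimodal RandLOE to $[0,\tau_N^*)$. On this interval it is an It\^o process, with
\begin{equation}\label{SDE}
dF=\Big[-\frac{\dot z}{z}D(F-F^2)+\frac12\sum_{i,j}z^{2i}\,\partial_{ij}^2\Phi(X)\Big]dt+\sum_{i,j}z^{i}\,\partial_{ij}\Phi(X)\,dW_{ij},\qquad X=\Phi^{-1}(F-I).
\end{equation}
It is the unique maximal strong solution of (\ref{SDE}) in $I+\Phi(\Omega)$ with $F(0)=I$. When killed at $\tau_N^*$, it is a Markov process.
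\end{theorem}

\begin{proof}
By Lemma \ref{L_lin} and compactness of the unit disc, $\{B:\rho(B)>1\}$ is an open subset of $\Omega$ containing $0$. By (\ref{scaling}), $\tau_N$ is the exit time of the continuous process $X$ from this set. This proves the first two assertions.

We have $dX=(\dot z/z)DX\,dt+z^DdW$, so that $dX_{ij}\,dX_{kl}=z^{2i}\delta_{ik}\delta_{jl}\,dt$. Stop $X$ on leaving a compact subset of $\Omega$ and apply It\^o's formula to $\Phi$. Only holomorphic derivatives occur, and (\ref{inverse}) identifies the first term of the drift. Exhausting $\Omega$ gives (\ref{SDE}).

The coefficients of (\ref{SDE}) are locally Lipschitz in $F$, locally uniformly in $t$, which gives uniqueness. Maximality and the Markov property pass from $X$ to $F$ because $\Phi$ is a homeomorphism onto its image.
\end{proof}

\begin{remark}
The same proof applies from any stopping time at which $X\in\Omega$ until the next exit. Thus (\ref{SDE}) also governs later periods in which $|z(t)|<\rho(W(t))$. If $D$ is replaced by $I$, then $\Phi(X)=(I-X)^{-1}-I$, and the calculation gives the unimodal equation of \cite[Theorem II.1]{GS}.
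\end{remark}

\section{The lifetime of a large network}\label{S_life}

We now determine the order of $\tau_N$. The matrix $W(t)$ has the law of $\epsilon G$, where $\epsilon=\sqrt t$ and $G$ has independent standard normal entries. We begin with two deterministic lemmas. In their proofs, $C$, $C_1$, $C_2$ and the constants in $O(\cdot)$ depend only on the parameter $A$. Let $P_x$ be the projection onto the span of the $\ket{e_k}$ with $k\le x$.

\begin{lemma}\label{L_lower}
For every $A\ge1$ there are $c>0$ and $N_0$ with the following property. Let $N\ge N_0$, and let $G$ be a complex matrix such that
\begin{equation}\label{hyp}
\|P_nGP_n\|\le A\sqrt n,\qquad\Big|\sum_{k=1}^nG_{ik}G_{kj}\,\omega^k\Big|\le N^{7/12}
\end{equation}
for all $i,j,n\le N$ and $|\omega|=1$. Then $\rho(\epsilon G)>1$ for $0<\epsilon\le c\log N/N$.
\end{lemma}

\begin{proof}
Conditions (\ref{hyp}) are invariant under $G\mapsto\omega^DG$ with $|\omega|=1$, and $e^{sD}\Omega\subset\Omega$ for $s\le0$. By Lemma \ref{L_lin} it suffices to show that $B=\epsilon G\in\Omega$. Suppose instead that the maximal interval of existence of $H$ is $(-\infty,s_*)$ with $s_*\le0$. We show that $H$ is bounded there, which is a contradiction.

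\emph{Step 1: a factorization.} Removing the last factor $B$ from each product in (\ref{series}) gives $H=KB$, where
\[
K=\sum c_{i_1\dots i_p}\,b_{i_1}\cdots b_{i_{p-1}}\ket{e_{i_p}}\bra{e_{i_p}}\,z^{i_1+\dots+i_p}.
\]
This series converges for small $z$ by Example \ref{E_tree}. Its $m$-th row is $z^m(\bra{e_m}+O(z))$, and its $j$-th column is $O(z^j)$. By (\ref{rec}),
\[
K'=DK+DKBK=D(I+H)K.
\]
The last equation is linear in $K$, so $K$ extends to $(-\infty,s_*)$, and $H=KB$ there by analyticity.

The $m$-th row of $e^{-sD}K$ solves $y'=m\,yBK$ with $y(-\infty)=\bra{e_m}$. Expanding it in a Dyson series gives
\begin{equation}\label{Dyson}
K=e^{sD}+\sum_{q\ge1}e^{sD}D^qBY_q,\qquad Y_1(s)=\int_{-\infty}^sK,\qquad Y_q(s)=\int_{-\infty}^sY_{q-1}BK .
\end{equation}

\emph{Step 2: weights.} Put
\[
T=D^{1/3},\qquad E=e^{sD/2},\qquad Z_q=TY_qTE^{-1},\qquad S(s)=\sum_{q\ge1}N^{q-1}\|Z_q(s)\|.
\]
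Note that $\|E(\sigma)E(s)^{-1}\|\le1$ for $\sigma\le s$. The bound on the columns of $K$ shows that $\kappa(s)=\int_{-\infty}^s\|KE^{-1}\|$ is finite. By induction, $\|Y_qE^{-1}\|\le\|B\|^{q-1}\kappa^q/q!$. Hence $S$ is continuous and tends to $0$ as $s\to-\infty$.

From (\ref{Dyson}),
\[
L:=KTE^{-1}=ET+\sum_{q\ge1}E^2D^qBT^{-1}Z_q .
\]
Since $TY_{q-1}=Z_{q-1}T^{-1}E$, we also have
\begin{equation}\label{Zq}
\|Z_1(s)\|\le\int_{-\infty}^s\|TL\|,\qquad \|Z_q(s)\|\le\int_{-\infty}^s\|Z_{q-1}\|\,\|T^{-1}EBL\|\quad(q\ge2).
\end{equation}

\emph{Step 3: the integrands.} The sequence $k\mapsto e^{sk}k^q$ is unimodal, so its superlevel sets are intervals. Integrating the second bound in (\ref{hyp}) over the levels gives
\[
|(GE^2D^qG)_{ij}|\le2N^{7/12}N^{q-1}\|E^2D\|.
\]
For any matrix $M$, comparison with the Hilbert--Schmidt norm gives
\[
\|T^{-1}MT^{-1}\|\le\max_{i,j}|M_{ij}|\sum_{k\le N}k^{-2/3}\le3N^{1/3}\max_{i,j}|M_{ij}|.
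\]
Using also $\|G\|\le A\sqrt N$, we obtain
\begin{equation}\label{integrands}
\begin{split}
\|TL\|&\le\|ED^{2/3}\|+\epsilon A\sqrt N\,\|E^2D^{4/3}\|\,S,\\
\|T^{-1}EBL\|&\le\epsilon\|EGET\|+6\epsilon^2N^{11/12}\|E^2D\|\,S .
\end{split}
\end{equation}
For $v>0$ and $0<\theta\le4/3$ we have $\|e^{-vD}D^\theta\|\le Ce^{-v/2}\min(N,1/v)^\theta$. Therefore
\[
\int_{-\infty}^0\|ED^{2/3}\|\le C,\qquad\int_{-\infty}^0\|E^2D\|\le C\log N,\qquad\int_{-\infty}^0\|E^2D^{4/3}\|\le CN^{1/3}.
\]
Next, $e^{-vD}=\int_0^\infty ve^{-vx}P_x\,dx$ and $\|P_xGP_y\|\le A\sqrt{x+y}$. By Jensen's inequality, $\|e^{-vD}Ge^{-vD}\|\le A\sqrt{2/v}$. Taking $v=|s|/4$ gives
\[
\|EGET\|\le\|e^{-vD}Ge^{-vD}\|\,\|e^{-vD}T\|\le C|s|^{-5/6}e^{s/8},
\]
which is integrable on $(-\infty,0)$.

\emph{Step 4: closing the estimate.} Let $\epsilon\le\log N/N$, and suppose that $S\le N^{1/24}$ on $(-\infty,s]$. The terms of (\ref{integrands}) that contain $S$ have integrals at most $C\epsilon N^{7/8}$ and $C\epsilon^2N^{23/24}\log N$, respectively. These are $o(1)$ and $o(\epsilon)$ as $N\to\infty$. So, for large $N$,
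\[
\int_{-\infty}^s\|TL\|\le C_1,\qquad\int_{-\infty}^s\|T^{-1}EBL\|\le C_2\epsilon ,
\]
where we may take $C_2\ge1$. Iterating (\ref{Zq}) yields
\[
\|Z_q(s)\|\le C_1\frac{(C_2\epsilon)^{q-1}}{(q-1)!},\qquad S(s)\le C_1e^{C_2N\epsilon}.
\]
Choose $c=1/(48C_2)$. Then $S(s)\le C_1N^{1/48}<N^{1/24}$ for large $N$. By continuity, $S<N^{1/24}$ on all of $(-\infty,s_*)$. By (\ref{Dyson}), $K$ and $H$ are bounded on that interval.
\end{proof}

The next lemma goes in the opposite direction. An entry $B_{NN}=\delta^{-N}$, acting alone, creates a singularity at $z=\delta$. We show that the first node amplifies the last row, so that a row smaller by a factor exponential in $N\epsilon$ still creates one. Let $g_m$ be the rows of $G$, and let $G^{(x)}$ be obtained from $G$ by replacing $g_N$ with $g_N+xg_1$.

\begin{lemma}\label{L_upper}
Put $\beta_j=j$ for $j<N$, and $\beta_N=1$. For every $A\ge2$ there is $\delta\in(0,1/4]$ with the following property. Let $N\ge1/\delta$ and $0<\epsilon\le\delta$, and let $G$ be a real matrix with
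\begin{equation}\label{good}
|G_{ij}|\le A\beta_i\beta_j\ \text{ for all } i,j,\qquad|G_{11}|\ge1/A,\qquad|G_{1N}|\ge1/A.
\end{equation}
Set $x_0=4A^3\epsilon^{-1}\delta^{-N}e^{-N\epsilon\delta/(2A)}$. Then $\rho(\epsilon G^{(x)})\le4^{1/N}\delta$ for $x=x_0$ or for $x=-x_0$.
\end{lemma}

\begin{proof}
Left multiplication by $(-1)^D$ and conjugation by $\mathrm{diag}(1,\dots,1,-1)$ preserve $\rho$ and (\ref{good}), and at most change the sign of $x$. We may thus assume $G_{11},G_{1N}>0$. Let $B=\epsilon G^{(x_0)}$, and suppose that $\rho(B)>4^{1/N}\delta$. We derive a contradiction when $\delta$ is small enough in terms of $A$. Note that $x_0\ge4A^3/\delta$.

Let $\|y\|_*=\max_j|y_j|/\beta_j$; all errors in row vectors are measured in this norm. For a matrix $M$ put $[M]=\sum_j\beta_j\|\bra{e_j}M\|_*$, so that $\|yM\|_*\le\|y\|_*[M]$. Let $H^\circ$ be $H$ with its last row replaced by zero, and put
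\[
w=g_1/G_{11},\qquad q=H_{N1},\qquad f=H_{NN},\qquad y=h_N/q,\qquad J(s)=\int_{-\infty}^s[H].
\]
Then $w_1=y_1=1$, $w_N\ge A^{-2}$, $\|w\|_*\le A^2$ and $f=y_Nq$. The last row of (\ref{LOE}) reads
\begin{equation}\label{lastrow}
h_N'=N\big((1+f)h_N+h_NH^\circ\big),
\end{equation}
and hence
\begin{equation}\label{qy}
q'=Nq\big(1+f+(yH^\circ)_1\big),\qquad y'=N\big(yH^\circ-(yH^\circ)_1\,y\big).
\end{equation}
As $s\to-\infty$ we have $e^{-Ns}q\to\epsilon(G_{N1}+x_0G_{11})\ge\epsilon x_0/(2A)$, and $y$ tends to a limit of the form $w+O(\delta)$.

\emph{Step 1: $f$ reaches $1$.} Let $s_1\le\log\delta$ be maximal such that, on $(-\infty,s_1)$,
\begin{equation}\label{boot}
q>0,\qquad J\le\log2,\qquad\|y-w\|_*\le\tfrac12A^{-2},\qquad f\le1 .
\end{equation}
On this interval $y_N\ge A^{-2}/2$, so $f>0$ and $q\le2A^2$.

For $j<N$, the row $e^{-js}h_j$ solves $\xi'=j\xi H$ with $\xi(-\infty)=\epsilon g_j$. Gronwall's inequality gives
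\begin{equation}\label{lowrows}
\|e^{-js}h_j-\epsilon g_j\|_*\le\epsilon Aj\,(e^{jJ}-1),\qquad\|h_j\|_*\le\epsilon Aj\,(2e^s)^j .
\end{equation}
Since $e^s\le1/4$, it follows that $[H^\circ]\le C\epsilon e^s$ and $\sum_{1<j<N}\beta_j\|h_j\|_*\le C\epsilon e^{2s}$. For small $\delta$, (\ref{qy}) then gives $q'\ge Nq/2$. Therefore $\int_{-\infty}^sq\le C/N$, and $J\le C\delta$. Using (\ref{lowrows}) with $j=1$, we find
\begin{equation}\label{yH}
yH^\circ=\epsilon e^s\big(G_{11}w+O(\delta)\big).
\end{equation}
The second equation in (\ref{qy}) becomes
\[
(y-w)'=N\epsilon e^s\big(-G_{11}(y-w)+O(\delta)\big).
\]
As $G_{11}\ge1/A$, variation of constants gives $\|y-w\|_*\le C\delta$. So for small $\delta$ the first three conditions in (\ref{boot}) hold strictly at $s_1$.

By (\ref{qy}) and (\ref{yH}), $q'/q\ge N(1+\epsilon e^s/(2A))$. Hence
\[
f(s)\ge\frac{q(s)}{2A^2}\ge\frac{\epsilon x_0}{4A^3}\exp\Big(Ns+\frac{N\epsilon e^s}{2A}\Big)\qquad(s\le s_1).
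\]
The right side equals $1$ at $s=\log\delta$. Thus $f(s_1)=1$, whether or not $s_1=\log\delta$. At $s_1$ we also have $\|h_N\|_*\le C$ and $[H^\circ]\le C\delta^2$.

\emph{Step 2: a singularity is near.} Use the complex variable $\sigma=N(s-s_1)$. Let $\Gamma$ be the circle $|\sigma-\log2|=\log2$, traversed once from $\sigma=0$. On and inside $\Gamma$ we have $|z|\le4^{1/N}\delta$, so $H$ is holomorphic there. The function $f_0(\sigma)=(2e^{-\sigma}-1)^{-1}$ solves $df_0/d\sigma=f_0+f_0^2$ with $f_0(0)=1$. It is bounded on $\Gamma$ and has one pole inside, with residue $-1$.

Follow $\Gamma$ for as long as $|f-f_0|\le1$ and $[H^\circ]\le1$. On this arc, (\ref{lastrow}) and Gronwall's inequality give $\|h_N\|_*\le C$, and so $[H]\le C$. The equations $dh_j/d\sigma=(j/N)h_j(I+H)$ then give $[H^\circ]\le C\delta^2$. By (\ref{lastrow}) again,
\[
df/d\sigma=f+f^2+O(\delta^2),
\]
whence $|f-f_0|\le C\delta^2$. For small $\delta$ these bounds therefore persist around all of $\Gamma$. But Cauchy's theorem gives $|\oint_\Gamma(f-f_0)\,d\sigma|=2\pi$, a contradiction for small $\delta$.
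\end{proof}

The matrix $G^{(\pm x_0)}$ is far from a typical Gaussian matrix. We return to typical ones through two classical inequalities for a real polynomial $p$ of degree $k$. Here $|\cdot|$ applied to a set is Lebesgue measure.
\begin{itemize}
\item (Remez, \cite{BE}.) If $\mathcal E$ is a subset of positive measure of an interval $\mathcal I$, then $\sup_{\mathcal I}|p|\le(4|\mathcal I|/|\mathcal E|)^k\sup_{\mathcal E}|p|$.
\item (P\'olya, \cite{AZ}.) If $p$ is monic and $k\ge1$, then $|\{x\in\mathbb R:|p(x)|\le\lambda^k\}|\le4\lambda$.
\end{itemize}

\begin{proposition}\label{P_gauss}
Let $G$ have independent standard normal entries.
\begin{itemize}
\item[(i)] For $\epsilon,r>0$ and $1\le m\le N$, we have $\mathbb P(\rho(\epsilon G)\ge r)\le2r^{-m}/\epsilon$.
\item[(ii)] For every $\eta>0$ there is $M$ such that, for $\epsilon=M\log N/N$ and all large $N$, we have $\mathbb P(\rho(\epsilon G)>e^{-1/N})\le\eta$.
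\end{itemize}
\end{proposition}

\begin{proof}
(i) Fix all entries of $B=\epsilon G$ except $B_{mm}$. Since $c_{m\dots m}=1$, the entry $(F_{km})_{mm}$ is a monic polynomial of degree $k$ in $B_{mm}$. If $\rho(B)>r_1$, its modulus is at most $r_1^{-km}$ for all large $k$. By P\'olya's inequality and Fatou's lemma, this confines $B_{mm}$ to a set of measure at most $4r_1^{-m}$. The density of $B_{mm}$ is less than $1/(2\epsilon)$. Let $r_1\uparrow r$.

(ii) By Chebyshev's inequality and the boundedness of the normal density, (\ref{good}) fails with probability at most $7/A^2+2/A$. Fix $A\ge2$ so that this is less than $\eta/2$, and take $\delta$ and $x_0$ from Lemma \ref{L_upper}. For any fixed $M$, that lemma applies when $N$ is large.

Decompose $g_N=g_N^\perp+\gamma g_1/\|g_1\|$ orthogonally, and condition on $g_1,\dots,g_{N-1}$ and $g_N^\perp$. Then $\gamma$ is standard normal. A product in $F_n$ contains at most $n/N$ factors $b_N$, so the entries of $F_n$ are real polynomials in $\gamma$ of degree at most $n/N$.

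Let $\mathcal E$ be the set of $\gamma$ for which (\ref{good}) holds and $\rho(\epsilon G)>e^{-1/N}$. Suppose that $|\mathcal E|>0$, and pick $\gamma_0\in\mathcal E$. By Lemma \ref{L_upper}, the radius of convergence is at most $4^{1/N}\delta$ at one of the points $\gamma_1=\gamma_0\pm x_0\|g_1\|$. Under (\ref{good}), both $\|g_1\|$ and $\|g_N\|$ are at most $AN^{3/2}$. Thus $\mathcal E$ and $\gamma_1$ lie in an interval $\mathcal I$ of length $4AN^{3/2}x_0$.

The function $\sup_n\|F_n\|e^{-n/N}$ is finite on $\mathcal E$, so it is bounded on a subset of measure at least $|\mathcal E|/2$. Applying the Remez inequality to each entry, we see that at $\gamma_1$ the sequence
\[
\|F_n\|\,\big(8e|\mathcal I|/|\mathcal E|\big)^{-n/N},\qquad n\ge1,
\]
is bounded. Consequently $(|\mathcal E|/(8e|\mathcal I|))^{1/N}\le4^{1/N}\delta$, that is,
\[
|\mathcal E|\le32e\,\delta^N|\mathcal I|=512e\,A^4N^{3/2}\epsilon^{-1}e^{-N\epsilon\delta/(2A)}.
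\]
For $M=6A/\delta$ the right side is $O(N^{-1/2})$, uniformly in the conditioning. The conditional probability that $\gamma\in\mathcal E$ is at most $|\mathcal E|$, and (ii) follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T_life}
Fix a $C^1$ path $z:[0,\infty)\to\mathbb C\setminus\{0\}$ and put $r=|z(0)|$. Let
\[
\ell_N=1\quad(r<1),\qquad\ell_N=(\log N/N)^2\quad(r=1),\qquad\ell_N=r^{-2N}\quad(r>1).
\]
If $r<1$, assume for the upper bound that $\inf_t|z(t)|>0$. Then for every $\eta>0$ there is $M$ such that, for all large $N$,
\[
\mathbb P\big(\ell_N/M\le\tau_N\le M\ell_N\big)\ge1-\eta .
\]
Moreover, there is a deterministic time $t\le M\ell_N$ at which the series defining $F(t)$ diverges with probability at least $1-\eta$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} It suffices to find $t=M\ell_N$ such that $\rho(W(t))<|z(t)|$ with probability close to $1$. For $r=1$ this follows from Proposition \ref{P_gauss}(ii), since $|z(t)|=1+O(t)>e^{-1/N}$ for large $N$. For $r<1$ use Proposition \ref{P_gauss}(i) with $m=1$. For $r>1$ use it with $m=N$, noting that $|z(t)|^N/r^N\to1$. In the last two cases the exceptional probability is $O(M^{-1/2})$.

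\emph{Lower bound for $r=1$.} Put $G(t)=e^{D/N}W(\epsilon^2t)/\epsilon$ for $0\le t\le1$. The law of this process does not depend on $\epsilon$. We check that (\ref{hyp}) holds for all these $t$ with probability close to $1$.

A standard Gaussian $n$-by-$n$ matrix has norm greater than $2\sqrt n+x$ with probability at most $e^{-x^2/2}$, \cite{DS}. By L\'evy's maximal inequality, \cite{LT}, taking the supremum over $t$ costs a factor $2$. So for $A>2e$ the first condition in (\ref{hyp}) fails, for some $n$ and $t$, with probability at most $2\sum_{n\ge1}e^{-(A/e-2)^2n/2}$. Fix $A$ to make this small.

Now fix $i,j,n,\omega$. The products $W_{ik}W_{kj}$ are martingales, except when $i=k=j$, in which case $W_{ii}^2-t$ is one. These martingales are orthogonal for distinct $k$. Hence the sum in (\ref{hyp}) differs by at most $e^2$ from a martingale whose terminal value has $L^2$ norm $O(\sqrt N)$. For polynomials of degree two in Gaussian variables the $L^p$ and $L^2$ norms are equivalent, with constants depending only on $p$, \cite{Janson}. Doob's inequality with $p=60$ now shows that the supremum of the modulus of the sum over $t\le1$ exceeds $N^{7/12}/2$ with probability $O(N^{-5})$.

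By Bernstein's inequality, \cite{BE}, the maximum modulus on the unit circle of a polynomial of degree at most $N$ is at most twice its maximum modulus on the $7N$-th roots of unity. A union bound over these roots and over $i,j,n$ shows that the second condition in (\ref{hyp}) fails with probability $O(1/N)$.

Take $\epsilon=c\log N/N$, with $c$ from Lemma \ref{L_lower}. Outside the exceptional events, that lemma and (\ref{scaling}) give $\rho(W(t))>e^{1/N}$ for all $t\le\epsilon^2$. For large $N$ we have $|z(t)|<e^{1/N}$ on this interval. Hence $\tau_N\ge\epsilon^2$.

\emph{Lower bounds for $r\ne1$.} Let $t_0=\ell_N/M$. Put $\beta_j=j$ if $r<1$, and $\beta_j=N+1-j$ if $r>1$. By Kolmogorov's inequality, with probability at least $1-3/A^2$ we have $|W_{ij}(t)|\le A\sqrt{t_0}\,\beta_i\beta_j$ for all $i,j$ and $t\le t_0$. On this event, Theorem \ref{T_conv} and (\ref{Rbound}) give
\[
\log\rho(W(t))\ge\log u-A\sqrt{t_0}\sum_{m\le N}\beta_m^2u^m/m\qquad(t\le t_0,\ u>0).
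\]
If $r<1$, fix $u\in(r,1)$. The sum is bounded independently of $N$, so the right side exceeds $\max_{t\le t_0}\log|z(t)|$ when $M$ is large.

If $r>1$, take $u=re^{2/N}$. Since $m\beta_m\ge N$, the sum is at most $e^2r^NN^{-1}\sum_{k\ge1}k^3r^{1-k}$. For large $M$ we obtain $\rho(W(t))\ge re^{1/N}$. This exceeds $|z(t)|$ on $[0,t_0]$ when $N$ is large.
\end{proof}

\begin{remark}
For $z=e^{-t}$ the series converges again at late times, uniformly in $N$. Realize all the matrices $W$ as corners of one infinite array. Since $\sup_t|W_{11}(t)|/(1+t)$ is square integrable, there is an almost surely finite $\xi\ge1$ with $|W_{ij}(t)|\le\xi(1+t)\,ij$ for all $i,j,t$. Theorem \ref{T_conv} and (\ref{Rbound}), with $u=1/(8\xi(1+t))$, give $\rho(W(t))\ge u/e$. This exceeds $e^{-t}$ for all large $t$.
\end{remark}

\section{Summary: the effect of network size}\label{S_sum}

In the network interpretation, $F_{ij}(t)$ is the weight of the channel from node $i$ to node $j$. Theorem \ref{T_ito} shows that these weights follow a closed stochastic differential equation. Their present values determine the exogenous factors, through $W=z^{-D}\Phi^{-1}(F-I)$.

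The hierarchy of modes does shorten the period during which the series describes the network. Along $z=e^{it}$ or $z=e^{-t}$, the unimodal series converges while $\|W(t)\|<1$, which is a time of order $1/N$. By Theorem \ref{T_life}, the multimodal series first fails at a time of order $(\log N/N)^2$. Starting the path strictly inside the unit disc gives a lifetime that does not shrink as the network grows.

Theorem \ref{T_life} concerns the series by which the model is defined. For the lifetime $\tau_N^*$ of its continuation it gives only a lower bound, and we do not claim that $F$ becomes unbounded at $\tau_N$. The order of $\tau_N^*$ remains open, as does the existence of a limit law for $\tau_N/\ell_N$ when $|z(0)|=1$.

\end{document}
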